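\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\bs q}
\newcommand{\x}{\bs x}
\newcommand{\y}{\bs y}
\newcommand{\z}{\bs z}
\newcommand{\Ht}[1]{\|#1\|_{\bs v}}

\title[Weighted Exactly Approximable Matrices]{On the Hausdorff Measure and Dimension of Weighted Exactly Approximable Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exactly approximable $m\times n$ matrices have the same Hausdorff dimension as approximable ones, for all weights, all inhomogeneous shifts, and all approximating functions with $Q\psi_1(Q)\dotsm\psi_m(Q)\to0$. If $\sum\psi_1(Q)\dotsm\psi_m(Q)$ converges, the two sets have the same Hausdorff $f$-measure for every dimension function $f$, and an explicit series decides whether it is zero or infinite. This strengthens theorems of Bandi and Fregoli and of He, Li and Wang.
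\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix integers $m,n\ge1$, a shift $\bs\theta\in\R^m$, and weights $0<v_1\le\dotsb\le v_n$ of sum one. The \emph{height} of $\q\in\R^n$ is
\[
\Ht\q:=\max\{|q_j|^{1/v_j}:j=1,\dotsc,n\}.
\]
Let $\Psi=(\psi_1,\dotsc,\psi_m)$ be a tuple of \emph{approximating functions}, that is, non-increasing functions $[1,\infty)\to(0,\infty)$ that tend to zero. Put $\psi:=\psi_1\dotsm\psi_m$. We write $A_i$ for the $i$-th row of an $m\times n$ matrix $A\in\R^{mn}$ and $\langle x\rangle$ for the distance from $x$ to $\Z$. The set $W(\Psi)$ of \emph{$\Psi$-approximable} matrices consists of those $A$ for which the system
\begin{equation}\label{eq:system}
\langle A_i\q-\theta_i\rangle<\psi_i(\Ht\q)\qquad(i=1,\dotsc,m)
\end{equation}
has infinitely many solutions $\q\in\Z^n\setminus\{\bs0\}$. We study its subsets
\begin{align*}
E(\Psi)&:=W(\Psi)\setminus\bigcup_{0<c<1}W(c\Psi),\\
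E^*(\Psi)&:=W(\Psi)\setminus\bigcup_{i=1}^m\ \bigcup_{0<c<1}W(\psi_1,\dotsc,c\psi_i,\dotsc,\psi_m).
\end{align*}
The first is the usual set of \emph{exactly approximable} matrices. In the second, not even one of the $m$ inequalities can be improved by a constant factor. Thus $E^*(\Psi)\subseteq E(\Psi)\subseteq W(\Psi)$.

For vectors and power functions, the dimension of $W(\Psi)$ is due to Rynne \cite{Ryn} and that of $E(\Psi)$ to Bandi and Fregoli \cite{BF}.

\begin{theorem}[Rynne; Bandi--Fregoli]\label{thm:BF}
Let $n=1$, $\bs\theta=\bs0$ and $\psi_i(Q)=Q^{-\tau w_i}$, where $\tau>1$ and $0<w_1\le\dotsb\le w_m$ have sum one. Then
\[
\dimH E(\Psi)=\dimH W(\Psi)=\min_{1\le k\le m}\frac{m+1+\tau\sum_{i\le k}(w_k-w_i)}{1+\tau w_k}.
\]
\end{theorem}

Exact approximation goes back to Jarn\'ik \cite{Jar}, and most earlier work concerns the unweighted case, in which $\psi_1=\dotsb=\psi_m$ and $v_1=\dotsb=v_n$. For $\bs\theta=\bs0$ and $Q\psi(Q)\to0$, the equality $\dimH E(\Psi)=\dimH W(\Psi)$ was established in that case by Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BM} for $m=n=1$, and by Bandi and de Saxc\'e \cite{BS} for $n=1$. The latter authors remark that their technique also applies to matrices. He, Li and Wang \cite{HLW} recently proved the unweighted equality for all $m$, $n$ and $\bs\theta$, provided that $\psi(Q)\le Q^{-\tau}$ for some $\tau>1$ and all large $Q$. Hausdorff measures of exact sets were computed by Tan, Tian, Wang and Wu \cite{TTWW} in a framework that includes the case $m=n=1$, $\theta=0$.

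Our first result allows all weights and shifts, and assumes no relation between the functions $\psi_i$.

\begin{theorem}\label{thm:dim}
Suppose that
\begin{equation}\label{eq:jarnik}
Q\psi(Q)\to0\quad\text{as }Q\to\infty.
\end{equation}
Then $\mc H^s(E^*(\Psi)\cap U)=\mc H^s(W(\Psi)\cap U)$ for all $0<s<mn$ and all open sets $U\subseteq\R^{mn}$. In particular,
\[
\dimH E^*(\Psi)=\dimH E(\Psi)=\dimH W(\Psi).
\]
\end{theorem}

When $W(\Psi)$ is Lebesgue null, we determine every Hausdorff measure of these sets. A \emph{dimension function} is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. For such $f$ put
\[
\Phi_f(Q):=\inf_{0<r\le1}\ \frac{f(r)}{r^{mn}}\prod_{i=1}^m\max\{\psi_i(Q),Q^{v_n}r\}.
\]

\begin{theorem}\label{thm:meas}
Suppose that $\sum_{Q\ge1}\psi(Q)<\infty$. For every dimension function $f$ and every non-empty open set $U\subseteq\R^{mn}$,
\[
\mc H^f(E^*(\Psi)\cap U)=\mc H^f(W(\Psi)\cap U)=
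\begin{cases}
0&\text{if }\sum_{Q\ge1}\Phi_f(Q)<\infty,\\
\infty&\text{if }\sum_{Q\ge1}\Phi_f(Q)=\infty.
\end{cases}
\]
Hence the same holds for $E(\Psi)$.
\end{theorem}

For $W(\Psi)$ alone, such a law was proved by He \cite{He} when $\bs\theta=\bs0$, the $v_j$ are equal, and $f$ lies between two consecutive integer powers. The following special case contains Theorem \ref{thm:BF} and adds the measure at the critical exponent.

\begin{corollary}\label{cor}
Let $\psi_i(Q)=Q^{-\tau w_i}$ as in Theorem \ref{thm:BF}, with $n$, $\bs v$ and $\bs\theta$ arbitrary. Then $E^*(\Psi)$ and $E(\Psi)$ have Hausdorff dimension
\[
s_0=mn-\max_{1\le k\le m}\frac{\tau\sum_{i=1}^m\min\{w_i,w_k\}-1}{v_n+\tau w_k}
\]
and infinite $\mc H^{s_0}$-measure.
\end{corollary}

Both hypotheses are needed. Condition \eqref{eq:jarnik} cannot be replaced by $Q\psi(Q)\le c$, however small $c$ is. Indeed, for $m=n=1$, $\theta=0$ and $\psi(Q)=c/Q$, the set $W(\Psi)$ has full measure. The partial quotients of points of $E(\Psi)$ are eventually bounded in terms of $c$, so $\dimH E(\Psi)<1$. Next, if $\sum\psi(Q)=\infty$, then every $W(c\Psi)$ has full measure \cite{Sch,Spr}, and the first equality of Theorem \ref{thm:meas} fails for $f(r)=r^{mn}$. In that divergent case we do not determine $\mc H^f(E(\Psi))$ for general $f$.

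The proofs of \cite{BS,BF} rest on the simplex lemma or on control of successive minima, and \cite{BF} uses one fixed auxiliary weight. We let the auxiliary weight vary with the scale. In a box whose lattices have no short vectors, we choose a solution of least height near a line, together with a corner of its target that points away from the other solutions near that line. A single lattice point count then handles all remaining solutions and loses only a constant factor in measure (Proposition \ref{prop:local}).

Several ingredients come from earlier work. The lattices are those of Dani's correspondence \cite{Dan}. Corners of targets, averaged counting, and scales beyond which $\psi$ decays at a definite rate all appear in \cite{HLW}. Section \ref{sec:meas} is modelled on the mass transference principle \cite{BV} in its form for arbitrary shapes \cite{KR,Zho}, as used in \cite{He}. Section \ref{sec:dim} alternates bounded phases with isolated good approximations, as in \cite{Bug,BS,BF}.

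\medskip
\textbf{Notation}: We write $|\cdot|$ for the supremum norm, which is also used for distances and diameters, and $\lambda$ for Lebesgue measure. Implied constants may always depend on $m,n,\bs v,\bs\theta$ and $\Psi$. All our sets are $\Z^{mn}$-periodic, so we work in $\I:=[0,1)^{mn}$.

\section{Auxiliary Results}

\noindent
We assume \eqref{eq:jarnik} from now on. By monotonicity it also holds in the setting of Theorem \ref{thm:meas}. Put $\kappa(t):=2^t\psi(2^t)$. Then $\kappa(t)\to0$, and $\sum\kappa(t)$ converges if and only if $\sum\psi(Q)$ does.

For $\q\in\Z^n\setminus\{\bs0\}$, let $R(\q)$ be the open set of matrices satisfying \eqref{eq:system}. For $0<\eps<1$, let
\[
R_\eps(\q):=\{A\in R(\q):\langle A_i\q-\theta_i\rangle<(1-\eps)\psi_i(\Ht\q)\text{ for some }i\}.
\]
A matrix belongs to $E^*(\Psi)$ if and only if it lies in infinitely many $R(\q)$ and, for each $\eps$, in only finitely many $R_\eps(\q)$.

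We use the following standard facts. There are $O(Q)$ integer vectors of height at most $Q$ when $Q\ge1$. For $A$ uniform in $\I$ and $\q\ne\bs0$, the vector $A\q$ is uniform modulo $\Z^m$, and two such vectors are independent when the $\q$'s are not proportional \cite{Spr}. Finally, the mass distribution principle \cite{Fal} says that $\mc H^f(F)\ge\mu(F)/C$ if the measure $\mu$ gives mass at most $Cf(r)$ to every set of sufficiently small diameter $r$.

\subsection{Boxes and lattices}

\begin{lemma}\label{lem:weights}
There are non-decreasing functions $b_1,\dotsc,b_m,c_1,\dotsc,c_n:\Z_{\ge0}\to\Z_{\ge0}$ such that $\sum_ib_i(t)=\sum_jc_j(t)=t$,
\[
|c_j(t)-v_jt|\le n,\qquad\text{and}\qquad\sigma_i(t):=2^{b_i(t)}\psi_i(2^t)\to0\quad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Start from zero. To pass from $t$ to $t+1$, add one to a single $c_j$ for which $c_j(t)-v_jt$ is least, and to a single $b_i$ for which $\sigma_i(t)$ is least. The numbers $c_j(t)-v_jt$ have sum zero and never exceed $1$, which gives the first claim.

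Since $\prod_i\sigma_i(t)=\kappa(t)$, we have $\sigma_i(t+1)\le2\kappa(t)^{1/m}$ if $b_i$ is raised, and $\sigma_i(t+1)\le\sigma_i(t)$ otherwise. So $\sigma_i\to0$ if $b_i$ is raised infinitely often. If not, then $b_i$ is bounded, and $\sigma_i\to0$ because $\psi_i\to0$.
\end{proof}

The \emph{boxes of level $t$} are the half-open dyadic boxes in $\I$ whose side in the entry $(i,j)$ is $2^{-b_i(t)-c_j(t)}$. They form nested partitions of $\I$, and they have volume $2^{-(m+n)t}$ and diameter $O(2^{-v_1t})$. If $s\le t$ and $\Ht\q<2^{s+1}$, the oscillation of $A_i\q$ on a box of level $t$ is at most
\begin{equation}\label{eq:osc}
\sum_j2^{-b_i(t)-c_j(t)}|q_j|\le C_12^{-b_i(s)}2^{-v_1(t-s)},\qquad C_1:=n2^{n+1}.
\end{equation}

Let $\Gamma_t(A)$ be the set of points $\x=(\x^+,\x^-)\in\R^m\times\R^n$ of the form
\[
x_i^+=2^{b_i(t)}(A_i\q-p_i-\theta_i),\qquad x_j^-=2^{-c_j(t)}q_j\qquad(\bs p\in\Z^m,\ \q\in\Z^n).
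\]
Define $\Lambda_t(A)$ in the same way with $\bs0$ in place of $\bs\theta$. Then $\Lambda_t(A)$ is a unimodular lattice and $\Gamma_t(A)$ is a translate of it. The height of such a point is
\[
H(\x):=\Ht\q\asymp2^t\Ht{\x^-}.
\]

On a box $B$ of level $t$ with centre $A^B$ we use the coordinates
\[
X_{ij}:=2^{b_i(t)+c_j(t)}(A_{ij}-A^B_{ij})\in[-\tfrac12,\tfrac12),
\]
and we put $\Lambda_B:=\Lambda_t(A^B)$ and $\Gamma_B:=\Gamma_t(A^B)$. When $A^B$ is replaced by $A$, the part $\x^-$ of a point $\x\in\Lambda_B\cup\Gamma_B$ is unchanged, while $x_i^+$ becomes
\[
L_i(\x,X):=x_i^++X_i\x^-.
\]

For $0<\delta<1$, call $B$ \emph{$\delta$-regular} if there is no $A\in B$ for which $\Lambda_t(A)\cup\Gamma_t(A)$ contains a non-zero point of norm less than $\delta$. In this case $\Lambda_B$ and $\Gamma_B$ are $\delta$-separated. By Minkowski's second theorem \cite{Cas}, $\Lambda_B$ then has a fundamental domain of diameter at most some $C_0=C_0(\delta)\ge1$.

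Suppose that $B$ is $\delta$-regular and that a box $B'\subseteq B$ of level $T$ is not $\delta'$-regular, where $\delta'\le\delta$. Then some $\x\in\Lambda_B\cup\Gamma_B$ satisfies, for all $i,j$ and throughout $B'$,
\begin{equation}\label{eq:witness}
|\x^-|\ge\delta,\qquad|x_j^-|<2^{c_j(T)-c_j(t)},\qquad|L_i(\x,X)|<(n+1)\delta'2^{b_i(t)-b_i(T)}.
\end{equation}
Indeed, take the point that is shorter than $\delta'$ at level $T$ for some $A\in B'$. At that level it moves by at most $n\delta'$ as $A$ varies in $B'$, which gives the last two inequalities. At the matrix $A$ we have $|L_i(\x,X)|<\delta$ for all $i$, because $b_i(T)\ge b_i(t)$. So the regularity of $B$ gives the first inequality.

\begin{lemma}\label{lem:most}
\begin{enumerate}
\item For small $\delta$, the boxes of level $t$ that are not $\delta$-regular have total measure $O(\delta^m)$.
\item The boxes of level $t$ that meet both $R(\q)$ and its complement, for some $\q$ with $\Ht\q<2^{t-\ell}$, have total measure $O(2^{-v_1\ell})$.
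\item For each $\delta$ there is $\ell_0\in\N$ with the following property. If $\ell$ is fixed and $t$ is large, then every $\delta$-regular box of level $t$ is disjoint from all $R(\q)$ with $2^{t-\ell}\le\Ht\q<2^{t-\ell_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The non-zero points with $\q=\bs0$ have norm $\gg1$. So for each box in question there is $\q\ne\bs0$ with $|q_j|<2^{c_j(t)}$ such that, throughout the box, $\langle A_i\q-\theta_i'\rangle<(n+1)\delta2^{-b_i(t)}$ for all $i$. Here $\bs\theta'$ is $\bs0$ or $\bs\theta$. There are $O(2^t)$ such $\q$, and each accounts for measure $O(\delta^m2^{-t})$.

(2) Let $2^s\le\Ht\q<2^{s+1}$. Then $\psi_i(\Ht\q)\le2^{-b_i(s)}\sigma_i(s)$. By \eqref{eq:osc}, the boxes that meet both $R(\q)$ and its complement lie in the set where $\langle A_i\q-\theta_i\rangle\ll2^{-b_i(s)}$ for all $i$, and where this quantity is within $C_12^{-b_i(s)-v_1(t-s)}$ of $\psi_i(\Ht\q)$ for some $i$. That set has measure $O(2^{-s-v_1(t-s)})$. Now sum over $\q$ and over $s<t-\ell$.

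(3) If $A\in R(\q)$, the corresponding non-zero point of $\Gamma_t(A)$ has $|\x^-|\ll2^{-v_1\ell_0}$ and $|x_i^+|\le2^\ell\sigma_i(t-\ell)$. Both are less than $\delta$ for large $\ell_0$ and $t$.
\end{proof}

The next lemma replaces, for varying weights, the usual construction of bounded orbits (compare \cite{KM}).

\begin{lemma}\label{lem:step}
There is $\delta_0>0$ such that every $\delta\le\delta_0$ admits $T_0(\delta)\in\N$ with the following property. If $B$ is $\delta$-regular of level $t$ and $T\ge t+T_0(\delta)$, then at least half of the boxes of level $T$ in $B$ are $\delta$-regular.
\end{lemma}

\begin{proof}
We use \eqref{eq:witness} with $\delta'=\delta$. For a given $\x$ satisfying the first two inequalities, the last one holds for a proportion $O(\delta^m2^{t-T}|\x^-|^{-m})$ of $B$. It never holds unless $|\x^+|\le3n|\x^-|$. So the points with $|\x^-|\le2C_0$ contribute $O_\delta(2^{t-T})$ in total.

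If $T-t$ is large, the range of $\x^-$ is covered by $O(2^{T-t}C_0^{-n})$ cubes of side $C_0$. Consider one of them that contains a point of norm $y>2C_0$. On it $y/2\le|\x^-|\le2y$. A box in $\R^{m+n}$ with all sides at least $C_0$ contains at most $3^{m+n}$ times its volume of points of $\Lambda_B$, and likewise of $\Gamma_B$. Hence $O(C_0^ny^m)$ relevant points lie over the cube, and they contribute $O(C_0^n\delta^m2^{t-T})$.

The proportion of irregular boxes is therefore $O(\delta^m)+O_\delta(2^{t-T})$, where the first constant is independent of $\delta$.
\end{proof}

\subsection{A Borel--Cantelli lemma}

Let $\theta\in\R$, $Q\ge1$ and $0<\beta<1/2$. To a pair of integers $(p,q)$ with $1\le q\le Q$ attach the \emph{centre} $x=(p+\theta)/q$. Call the pair \emph{major} if $|ux-a|\le\beta/Q$ for some integers $a$ and $1\le u\le\beta Q$, and \emph{minor} otherwise. This depends only on $q$ and on $p$ modulo $q$.

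\begin{lemma}\label{lem:minor}
There are at most $2\beta Q^2$ major pairs with $p$ taken modulo $q$. An interval of length $\Delta$ contains the centres of $O_\beta(1+Q^2\Delta)$ minor pairs.
\end{lemma}

\begin{proof}
We may assume that $\gcd(a,u)=1$ and, after changing $p$ by a multiple of $q$, that $0\le a<u$. The inequality $|up-aq+u\theta|\le\beta<1/2$ determines the integer $up-aq$. This fixes $q$ modulo $u$, and $q$ determines $p$. So each fraction $a/u$ accounts for at most $2Q/u$ pairs, and the first claim follows.

For the second claim we may take $\Delta=Q^{-2}$. Let $x$ be the centre of a minor pair in the interval. Every pair $(p',q')$ with centre in the interval gives a point $(q'x-p'-\theta,q')\in[-1/Q,1/Q]\times[0,Q]$. Cover this rectangle by $O(\beta^{-2})$ rectangles with sides $\beta/Q$ and $\beta Q$. If two pairs fell into the same one, their difference would show that the pair with centre $x$ is major.
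\end{proof}

\begin{lemma}\label{lem:BC}
Let $\phi_1,\dotsc,\phi_m$ be bounded positive functions on $[1,\infty)$ such that each $Q^{-v_n}\phi_i(Q)$ is non-increasing, and put $\phi:=\phi_1\dotsm\phi_m$. Let $\ell\in\N$, let $\mc S\subseteq\N$ have gaps greater than $\ell$, and put
\[
\mc Q_s:=\{\q\in\Z^n:2^{s-\ell}\le\Ht\q\le2^s\}\qquad(s\in\mc S).
\]
Let $\omega_s>0$ satisfy $\sum_{s\in\mc S}\omega_s=\infty$ and $\omega_s\ll2^s\phi(\Ht\q)$ for $\q\in\mc Q_s$. Suppose that the Borel sets
\[
Y(\q)\subseteq\{A\in\I:\langle A_i\q-\theta_i\rangle<\phi_i(\Ht\q)\text{ for all }i\}
\]
satisfy
\begin{equation}\label{eq:BC}
2^{-s}\sum_{\q\in\mc Q_s}\frac{\lambda(Y(\q))}{\phi(\Ht\q)}\gg1\qquad(s\in\mc S).
\end{equation}
Then $\lambda(\limsup Y(\q))>0$. Here the implied constants may depend on anything except $s$ and $\q$.
\end{lemma}

\begin{proof}
For $\q\in\mc Q_s$ put $F_{\q}:=\omega_s2^{-s}\phi(\Ht\q)^{-1}\mathbf 1_{Y(\q)}$, so that $F_{\q}\ll1$. For a finite set $\mc S'\subseteq\mc S$, let
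\[
Z:=\sum_{s\in\mc S'}\sum_{\q\in\mc Q_s}F_{\q},\qquad\Omega:=\sum_{s\in\mc S'}\omega_s.
\]
Then $\int Z\asymp\Omega$. We shall shrink the sets $Y(\q)$, keeping \eqref{eq:BC} for large $s$, so that
\begin{equation}\label{eq:second}
\int Z^2\ll\Omega^2+\Omega.
\end{equation}
By the Cauchy--Schwarz inequality, $\lambda(\{Z>0\})\gg1$ whenever $\Omega\ge1$. Since $\mc S'$ can be taken in any tail of $\mc S$, this proves the lemma.

\medskip\noindent\textbf{Case 1}: $n\ge2$.
The number of $\q\in\mc Q_s$ whose coordinates have a common divisor greater than $M$ is
\[
\ll2^s\sum_{M<k\le2^{v_ns}}k^{-1}(k^{-1}+2^{-v_1s})\ll2^s(M^{-1}+s2^{-v_1s}).
\]
Each summand in \eqref{eq:BC} is at most $2^m$. So for a large fixed $M$ we may discard these $\q$. Each remaining vector is proportional to at most $2M$ remaining vectors. Hence proportional pairs contribute at most $2M\sum\int F_{\q}^2\ll\Omega$ to $\int Z^2$. By independence, the other pairs contribute $O(\Omega^2)$.

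\medskip\noindent\textbf{Case 2}: $n=1$.
After passing to a subset of $\mc S$ and possibly changing the sign of $\bs\theta$, we may keep only positive $q$. For $q\in\mc Q_s$, let $Y_i(q)\subseteq\R/\Z$ be the union of the arcs of radius $\phi_i(q)/q$ about the centres of the minor pairs $(p,q)$, taken with $\theta=\theta_i$ and $Q=2^s$. Intersect $Y(q)$ with $\prod_iY_i(q)$. By Lemma \ref{lem:minor} this lowers the left side of \eqref{eq:BC} by $O(\beta)$, which is harmless for a small fixed $\beta$.

Let $q\in\mc Q_s$ and $q'\in\mc Q_{s'}$ with $q\le q'$. Let $N_i$ count the pairs of arcs of $Y_i(q)$ and $Y_i(q')$ whose centres are within $2\phi_i(q)/q$. Since $\phi_i(q')/q'\le\phi_i(q)/q$,
\[
M_i:=\frac{\lambda(Y_i(q)\cap Y_i(q'))}{\phi_i(q)\phi_i(q')}\le\frac{2N_i}{q'\phi_i(q)}.
\]
Put $e:=\gcd(q,q')$. Modulo one, the differences of centres lie in a progression of step $e/(qq')$, and each value occurs at most $e$ times. Thus $N_i\le4q'\phi_i(q)+e$. Also, Lemma \ref{lem:minor} gives $\sum_{q'\in\mc Q_{s'}}N_i\ll q+4^{s'}\phi_i(q)$. Since the $\phi_i$ are bounded, we obtain
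\[
M_i\ll1+\frac{e}{q'\phi_i(q)},\qquad\sum_{q'\in\mc Q_{s'},\,q'\ge q}M_i\ll2^{s'}+\frac{2^{s-s'}}{\phi(q)}.
\]
According as at most one or at least two of the numbers $e/(q'\phi_i(q))$ exceed $1$, the product $\prod_iM_i$ is $O(\sum_iM_i)$ or $O\bigl(e^2/(q'^2\phi(q))\bigr)$. Moreover $1/\phi(q)\ll2^s/\omega_s$, and
\[
\sum_{q\le2^s,\ q'\le2^{s'}}\gcd(q,q')^2\le\sum_{e\le2^s}e^2\,\frac{2^s}e\,\frac{2^{s'}}e=4^s2^{s'}.
\]
Summing over $q\in\mc Q_s$ and $q'\in\mc Q_{s'}$ with $q\le q'$, we find
\[
2^{-s-s'}\sum_{q\le q'}\prod_iM_i\ll1+4^{s-s'}/\omega_s.
\]
Multiplying by $\omega_s\omega_{s'}$ and summing over $s\le s'$ gives \eqref{eq:second}.
\end{proof}

\section{Construction of Exact Approximations}

\noindent
Call $s\in\N$ \emph{good} if $\kappa(s')\le2^{(s'-s)/2}\kappa(s)$ for all integers $s'\ge s$. Call it a \emph{peak} if $\kappa(s')\le\kappa(s)$ for all $s'\ge s$. Every peak is good. This section proves the following statement.

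\begin{proposition}\label{prop:local}
Let $\delta,\eps\in(0,1)$. There are $\ell_1,\ell_2\in\N$ and $\delta'\in(0,\delta]$ such that the following holds for every fixed $\ell\in\N$, all large $t$, and every $\delta$-regular box $B$ of level $t$. There is $\q\in\Z^n$ satisfying
\begin{equation}\label{eq:q}
2^{t-\ell_1}\le\Ht\q\le2^{t+\ell_1},\qquad|q_n|\gg2^{v_nt},
\end{equation}
with the two properties below. The implied constants depend on $\delta$ and $\eps$.
\begin{enumerate}
\item Suppose that $\sum\kappa(s)<\infty$ and $t+\ell_1$ is good. Then $B\cap R(\q)$ contains a Borel set of measure $\gg2^t\psi(\Ht\q)\lambda(B)$ that is disjoint from all $R_\eps(\q')$ with $\Ht{\q'}\ge2^{t-\ell}$.
\item Suppose that $t+\ell_1$ is a peak, and put $T:=t+\lceil\log^2\kappa(t+\ell_1)\rceil$. Then $B\cap R(\q)$ contains a $\delta'$-regular box of level $T$ that is disjoint from all $R_\eps(\q')$ with $2^{t-\ell}\le\Ht{\q'}<2^{T-\ell_2}$.
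\end{enumerate}
\end{proposition}

The proof uses a large parameter $\rho$, chosen in terms of $\delta$ and $\eps$, and a parameter $\eta_0$ that is small in terms of $\delta$, $\eps$ and $\rho$. Implied constants in this section may depend on $\delta$ and $\eps$, but not on $\rho,\eta_0,\ell,\ell_2$ or $\delta'$. The symbol $o(1)$ refers to $t\to\infty$ with all parameters fixed, uniformly in $B$.

\subsection{Choice of the solution}

Choose $\z_0\in\Gamma_B$ within $C_0$ of the point whose first $m$ coordinates are $0$ and whose last $n$ coordinates are $100C_0$. Put $\mc L:=\R\z_0$. For $\rho\ge101C_0$, let $\Gamma(\rho)$ be the set of non-zero points of $\Gamma_B$ of norm at most $\rho$, and put $\Theta:=1+2\rho/\delta$.

We have $\#\Gamma(\rho)\ll\rho^{m+n}$. By the pigeonhole principle there is $\eta=\eta_0\Theta^{-j}$, with $1\le j\le\#\Gamma(\rho)+1$, such that no point of $\Gamma(\rho)$ has distance from $\mc L$ in $(\eta,\Theta\eta]$. Note that $\eta$ is bounded below independently of $t$ and $B$. Put
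\[
\mc N:=\{\x\in\Gamma(\rho):\operatorname{dist}(\x,\mc L)\le\eta\}\ni\z_0.
\]
Let $\z$ be a point of $\mc N$ of least height, and let $\q$ be its integer vector. Since $|\z|\ge\delta$ and $\eta_0$ is small,
\begin{equation}\label{eq:z}
|\z^+|\le\tfrac1{10}|\z|,\qquad|z_j^-|\ge\tfrac9{10}|\z|\quad(j=1,\dotsc,n).
\end{equation}
By minimality of the height,
\begin{equation}\label{eq:minimal}
\text{every $\x\in\mc N$ has $|x_j^-|\ge|z_j^-|$ for some $j$.}
\end{equation}
Taking $\x=\z_0$ shows that $|\z|\asymp1$. Hence \eqref{eq:q} holds with $\ell_1$ depending only on $\delta$.

Decompose each $\x\in\R^{m+n}$ as
\[
\x=k\z+\y,\qquad k=k(\x):=x_n^-/z_n^-.
\]
The vector $\y=\y(\x)$ depends linearly on $\x$, and $y_n^-=0$.

\begin{lemma}\label{lem:line}
Every $\x\in\Gamma(\rho)\setminus\mc N$ has $|\y|\ge\eta$. There is a vector $\y_0$ with last coordinate zero such that every $\x\in\mc N$ has $\y=(k-1)\y_0$, and either $k\ge1$ or $k\le-(1-\eps/2)$.
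\end{lemma}

\begin{proof}
For $\x\in\Gamma(\rho)$ we have $|k|\le\Theta-1$. If $\x\notin\mc N$, then $\Theta\eta<\operatorname{dist}(\x,\mc L)\le|k|\eta+|\y|$. This proves the first claim.

Let $\x\in\mc N\setminus\{\z\}$. The vector $\y$ is within $\Theta\eta$ of $\mc L$ and has last coordinate zero, so $|\y|\le3\Theta\eta$. Thus \eqref{eq:minimal} gives $|k|\ge1-O(\Theta\eta)$. Also $\x-\z=(k-1)\z+\y$ is a non-zero vector of $\Lambda_B$, so $|k-1|\gg1$. For small $\eta_0$ these two bounds force $k>1$ or $k\le-(1-\eps/2)$.

The vectors $\x-\z$ have norm at most $2\rho$ and lie within $2\eta$ of $\mc L$. Two independent ones would span a planar lattice of covolume $O(\rho\eta)$. For small $\eta_0$ it would contain a non-zero vector shorter than $\delta$, which is impossible. So these vectors are proportional, and $\y_0:=\y/(k-1)$ does not depend on $\x$. If $\mc N=\{\z\}$, take $\y_0=\bs0$.
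\end{proof}

\subsection{Choice of the corner}

Put $\alpha_i:=2^{b_i(t)}\psi_i(\Ht\q)$ and $\kappa_*:=\kappa(t+\ell_1)$. By \eqref{eq:q},
\[
\alpha_i\le2^{\ell_1}\sigma_i(t-\ell_1)=o(1),\qquad\alpha:=\alpha_1\dotsm\alpha_m=2^t\psi(\Ht\q)\gg\kappa_*.
\]
Let $\xi_i:=L_i(\z,X)$ and $\gamma_i:=L_i(\y_0,X)$. The function $\gamma_i$ is affine in $X_i':=(X_{i1},\dotsc,X_{i,n-1})$ and does not depend on $X_{in}$. So there are a sign $\varsigma_i$ and a cube $J_i\subseteq\R^{n-1}$ of side $1/(10n)$, with a vertex at the origin, such that $\varsigma_i\gamma_i\ge0$ on $J_i$. (For $n=1$, $\gamma_i$ is constant and $J_i$ is a point.) Define
\[
S:=\{X:X_i'\in J_i\text{ and }(1-\eps/2)\alpha_i<\varsigma_i\xi_i<\alpha_i\text{ for all }i\}.
\]
By \eqref{eq:z}, on $S$ we have $|X_{in}|\le(\alpha_i+|\z|/5)/|z_n^-|<1/2$ for large $t$. We may therefore regard $S$ as a subset of $B\cap R(\q)$, and its measure is $\asymp\alpha\lambda(B)$.

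For $\x\in\mc N$ and $X\in S$, the numbers $k\xi_i$ and $(k-1)\gamma_i$ never have opposite signs, by Lemma \ref{lem:line}. Since $H(\x)\ge H(\z)$, for every $i$ we get
\begin{equation}\label{eq:corner}
|L_i(\x,X)|=|k\xi_i+(k-1)\gamma_i|\ge|k\xi_i|\ge(1-\eps)2^{b_i(t)}\psi_i(H(\x)).
\end{equation}

\subsection{Counting}

Let $\mathbb P$ be normalized Lebesgue measure on $S$. For $\bs\chi\in(0,1]^m$ put $\chi:=\chi_1\dotsm\chi_m$ and
\[
P(\x,\bs\chi):=\mathbb P\bigl(|L_i(\x,X)|<\chi_i\text{ for all }i\bigr).
\]
Under $\mathbb P$, the variables $\xi_i$ and $X_{ij}$ with $j<n$ are independent. They are uniform on intervals of length $\eps\alpha_i/2$ and $1/(10n)$, respectively. Moreover
\[
L_i(\x,X)=k\xi_i+y_i^++\sum_{j<n}X_{ij}y_j^-.
\]
So for $\x^-\ne\bs0$ we have
\begin{gather}
P(\x,\bs\chi)\ll\chi\prod_i\bigl(|k|\alpha_i+|\y^-|\bigr)^{-1},\label{eq:P1}\\
P(\x,\bs\chi)=0\quad\text{unless }|y_i^+|\le\chi_i+|k|\alpha_i+|\y^-|\text{ for all }i.\label{eq:P2}
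\end{gather}

\begin{lemma}\label{lem:count}
Let $s\ge t$. The sum of $P(\x,\bs\chi)$ over all $\x\in\Lambda_B\cup\Gamma_B$ with $|\x^-|\ge\delta$ and $H(\x)<2^{s+1}$ is
\[
\ll\chi\Bigl(2^{s-t}+\frac{s-t+1}{\kappa_*}\Bigr).
\]
\end{lemma}

\begin{proof}
Regard $\y^-$ as a point of $\R^{n-1}$. The linear map $\x\mapsto(\y^+,k,\y^-)$ and its inverse have norm $O(1)$. Since $|x_j^-|\ll2^{v_j(s-t)}$, the pairs $(k,\y^-)$ lie in $O(2^{s-t})$ unit cubes with integer vertices. Fix one of these cubes and a vertex $(\bar k,\bar{\y})$ of it. By \eqref{eq:P2} and $\delta$-separation, the number of points over this cube with $P(\x,\bs\chi)>0$ is
\[
\ll\prod_i(1+|\bar k|\alpha_i+|\bar{\y}|).
\]

If $|\bar{\y}|\ge2$, then $|k|\alpha_i+|\y^-|\gg1+|\bar k|\alpha_i+|\bar{\y}|$. By \eqref{eq:P1} the cube contributes $O(\chi)$.

Suppose that $|\bar{\y}|\le1$. Since $|k|+|\y^-|\gg|\x^-|\ge\delta$, we have $|k|\alpha_i+|\y^-|\gg\alpha_i(1+|\bar k|)$. So the cube contributes
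\[
\ll\chi\prod_i\Bigl(1+\frac1{\alpha_i(1+|\bar k|)}\Bigr)\ll\chi\Bigl(1+\frac1{\alpha(1+|\bar k|)}\Bigr).
\]
There are $O(1)$ such cubes for each $\bar k$, and $|\bar k|\ll2^{s-t}$. Summing and using $\alpha\gg\kappa_*$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

We treat both parts together. In part (1) put $T=\infty$, read $2^{-\infty}$ as $0$, and regard points as boxes of level $\infty$. In both parts,
\begin{equation}\label{eq:tails}
\sum_{t+\ell_1\le s<T}\kappa(s)=o(1),\qquad\kappa(s)\le2^{(s-t)/2}\kappa_*\quad(s\ge t+\ell_1).
\end{equation}
In part (2) the first bound holds because $\kappa_*\lceil\log^2\kappa_*\rceil\to0$. There we also have
\begin{equation}\label{eq:T}
(T-t)^22^{-v_1(T-t)}=o(\kappa_*).
\end{equation}

Let $D$ be the set of $X\in S$ whose box of level $T$ meets $S\cap R_\eps(\q')$ for some $\q'$ with $2^{t-\ell}\le\Ht{\q'}<2^{T-\ell_2}$. We claim that $\mathbb P(D)\le1/2$.

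Take $X\in D$ and such a $\q'$, say with $2^s\le\Ht{\q'}<2^{s+1}$. Pick a matrix $A'\in S\cap R_\eps(\q')$ in the box of $X$. Let $\x\in\Gamma_B$ be given by $\q'$ and by the integer vector nearest to $A'\q'-\bs\theta$. Then $\x\notin\mc N$ by \eqref{eq:corner}. By \eqref{eq:osc},
\[
|L_i(\x,X)|<\chi_i(s):=2^{b_i(t)-b_i(s)}\bigl(\sigma_i(s)+C_12^{-v_1(T-s)}\bigr)\quad\text{for all }i.
\]
If $\ell_2$ and $t$ are large, then $\chi_i(s)\le1$ throughout the range $t-\ell\le s<T-\ell_2$. We sum $P(\x,\bs\chi(s))$ over the possible points $\x$.

\medskip\noindent\textbf{Case 1}: $|\x|\le\rho$.
Here $|s-t|$ is bounded in terms of $\rho$ and $\ell$, so $\chi_i(s)=o(1)$. Lemma \ref{lem:line} gives $|\y|\ge\eta$. By \eqref{eq:P2}, the probability vanishes unless $|\y^-|\ge\eta/2$. In that event it is $o(1)$ by \eqref{eq:P1}. There are boundedly many such points, so their total contribution is $o(1)$.

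\medskip\noindent\textbf{Case 2}: $|\x|>\rho$.
The probability vanishes unless $|\x^+|\le1+n|\x^-|$. So we may assume that $|\x^-|\gg\rho$, and then $2^{s-t}\gg\rho$. Thus $s\ge t+j_0$, where $j_0=j_0(\rho)\to\infty$ as $\rho\to\infty$. We take $\rho$ so large that $|\x^-|\ge1$ and $j_0\ge\ell_1$. Since
\[
\prod_i\chi_i(s)\ll2^{t-s}\bigl(\kappa(s)+2^{-v_1(T-s)}\bigr),
\]
Lemma \ref{lem:count} bounds the total contribution by a constant times
\[
\sum_{t+j_0\le s<T-\ell_2}\bigl(\kappa(s)+2^{-v_1(T-s)}\bigr)\Bigl(1+\frac{(s-t)2^{t-s}}{\kappa_*}\Bigr).
\]
Expand the product and use \eqref{eq:tails}, \eqref{eq:T} and $2^{-v_1(T-s)}2^{t-s}\le2^{-v_1(T-t)}$. The sum is then
\[
\ll o(1)+2^{-v_1\ell_2}+\sum_{j\ge j_0}j2^{-j/2}.
\]

\medskip
Choosing $\rho$ and $\ell_2$ large in terms of $\delta$ and $\eps$ proves the claim. The set $S\setminus D$ gives part (1).

For part (2), note that each $\xi_i$ and each $X_{ij}$ oscillates by $O(2^{-v_1(T-t)})$ on a box of level $T$. This is $o(\min_i\alpha_i)$, by \eqref{eq:T} and $\alpha_i\ge\alpha\gg\kappa_*$. So with probability $1-o(1)$ the box of level $T$ containing $X$ lies in $S$.

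Now let $\delta'\le\delta/(n+1)$. Apply \eqref{eq:witness} and Lemma \ref{lem:count} with $s=T+O(1)$. The probability that this box is not $\delta'$-regular is
\[
\ll(\delta')^m\bigl(1+(T-t)2^{t-T}/\kappa_*\bigr)\ll(\delta')^m.
\]
We choose $\delta'$ to make it at most $1/4$. Then some $X\in S\setminus D$ has a $\delta'$-regular box contained in $S$, and this box is as required.\qed

\section{Hausdorff Measure of $E^*(\Psi)$}\label{sec:meas}

\noindent
In this section we prove Theorem \ref{thm:meas}. Put
\[
g(r):=\frac{f(r)}{r^{mn}},\qquad\Pi_Q(r):=\prod_i\max\{\psi_i(Q),Q^{v_n}r\},\qquad h_s:=2^s\Phi_f(2^s).
\]
Comparing the factors of $\Pi_Q$ and $\Pi_{Q'}$ gives
\begin{equation}\label{eq:Phi}
\frac{\psi(Q')}{\psi(Q)}\Phi_f(Q)\le\Phi_f(Q')\le\Bigl(\frac{Q'}Q\Bigr)^m\Phi_f(Q)\qquad(Q\le Q').
\end{equation}
In particular, $\sum\Phi_f(Q)$ and $\sum h_s$ converge or diverge together.

\subsection{The convergence case}

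Let $2^s\le\Ht\q<2^{s+1}$ and $0<r\le1$. On a cube of side $r$ that meets $R(\q)$ we have $\langle A_i\q-\theta_i\rangle\le\psi_i(2^s)+2n2^{v_ns}r$. So $\I\cap R(\q)$ meets $O(r^{-mn}\Pi_{2^s}(r))$ cubes of a grid of side $r$. Taking the infimum over $r$, we see that the union of these sets over $\q$ has Hausdorff $f$-content $O(h_s)$. If $\sum h_s<\infty$, then $W(\Psi)$ has zero content, and hence $\mc H^f(W(\Psi))=0$.

\subsection{Rich cubes}

Assume from now on that $\sum h_s=\infty$. We have $\Phi_f(Q)\le\psi(Q)\liminf_{r\to0}g(r)$ and $\sum\psi(Q)<\infty$. Therefore $g(r)\to\infty$ as $r\to0$.

Given $s$, let $s^*$ maximize $2^{s'/2}\psi(2^{s'})$ over $s'\ge s$. Then $s^*$ is good, and \eqref{eq:Phi} gives $h_s\le2^{-(s^*-s)/2}h_{s^*}$. Summing over $s$ shows that
\begin{equation}\label{eq:omega}
\sum_{s\text{ good}}\omega_s=\infty,\qquad\text{where }\omega_s:=\min\{1,h_s\}.
\end{equation}

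Define
\[
K_N:=\I\setminus\bigcup_{\Ht\q\ge N}R(\q),\qquad G(N,\eps):=\bigcup_{\Ht\q\ge N}R(\q)\setminus\bigcup_{\Ht\q\ge N}R_\eps(\q).
\]
Since $\sum\kappa(s)<\infty$, the sets $K_N$ increase to a set of full measure in $\I$. Write $r_J$ for the side of a dyadic cube $J$. Call a dyadic cube $I$ \emph{$(N,\eps,\zeta)$-rich} if there is a Borel set $V_I\subseteq I\cap G(N,\eps)$ of positive measure such that
\[
\frac{\lambda(V_I\cap J)}{\lambda(V_I)}\,\lambda(I)\le\zeta f(r_J)\quad\text{for all dyadic cubes }J\subseteq I.
\]

\begin{proposition}\label{prop:rich}
Let $N\in\N$, $\eps\in(0,1)$ and $\zeta>0$. Almost every point of $K_N$ lies in arbitrarily small $(N,\eps,\zeta)$-rich cubes.
\end{proposition}

\begin{proof}
By inner regularity, it suffices to find one such point in a given compact set $F\subseteq K_N$ of positive measure.

Let $\mc B_t$ be the family of $\delta$-regular boxes of level $t$ that meet $F$ and are disjoint from all $R(\q)$ with $N\le\Ht\q<2^{t-\ell}$. By parts (1) and (2) of Lemma \ref{lem:most}, we can fix $\delta$ and $\ell$ so that $\mc B_t$ has total measure at least $\lambda(F)/2$ for all large $t$. Implied constants below may depend on $F$, $\delta$ and $\eps$.

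Let $\ell_1$ be as in Proposition \ref{prop:local}, and put $\mc Q_s:=\{\q\in\Z^n:2^{s-2\ell_1}\le\Ht\q\le2^s\}$. By \eqref{eq:omega} there is a set $\mc S$ of large good integers, with gaps greater than $2\ell_1$, such that $\sum_{s\in\mc S}\omega_s=\infty$. For $s\in\mc S$, apply Proposition \ref{prop:local}(1) to every box of $\mc B_{s-\ell_1}$. Let $V(\q)$ be the union of the resulting sets that belong to the vector $\q\in\mc Q_s$. Then $V(\q)\subseteq R(\q)\cap G(N,\eps)$, and
\begin{equation}\label{eq:V}
2^{-s}\sum_{\q\in\mc Q_s}\frac{\lambda(V(\q))}{\psi(\Ht\q)}\gg1.
\end{equation}
If $V(\q)\ne\emptyset$ and $Q=\Ht\q$, then $|q_n|\asymp Q^{v_n}$. Integrating first over the last column of $A$, we see that every cube $J$ of side $u\le Q^{-v_n}$ satisfies
\begin{equation}\label{eq:slab}
\lambda(V(\q)\cap J)\ll\lambda(J)\prod_i\min\Bigl\{1,\frac{\psi_i(Q)}{Q^{v_n}u}\Bigr\}=\lambda(J)\frac{\psi(Q)}{\Pi_Q(u)}.
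\end{equation}

We next choose the size of the cubes. Let $\zeta'\in(0,1)$. Let $r(Q)$ be the largest power of two $r\le Q^{-v_n}$ such that
\begin{equation}\label{eq:radius}
\Pi_Q(r)\le\zeta'g(u)\Pi_Q(u)\quad\text{for all }0<u\le r.
\end{equation}
It exists because $g(u)\to\infty$ and $\Pi_Q$ is constant near zero. The numbers $Q^{-v_n}\psi_i(Q)$ decrease with $Q$. Hence, for $u\le r$, the ratio $\Pi_Q(u)/\Pi_Q(r)$ is non-increasing in $Q$, and so is $r(Q)$. By maximality,
\[
2^m\Pi_Q(r(Q))\ge\Pi_Q(2r(Q))\ge\min\{1,\zeta'\Phi_f(Q)\}.
\]
Put
\[
\phi_i(Q):=(n+1)\max\{\psi_i(Q),Q^{v_n}r(Q)\},\qquad\phi:=\phi_1\dotsm\phi_m.
\]
These functions are bounded, and $Q^{-v_n}\phi_i(Q)$ is non-increasing. By \eqref{eq:Phi}, $2^s\phi(\Ht\q)\gg\zeta'\omega_s$ for $\q\in\mc Q_s$.

Let $\q\in\mc Q_s$ and $Q=\Ht\q$. On the dyadic cubes of side $r(Q)$ that meet $V(\q)$ we have $\langle A_i\q-\theta_i\rangle<\phi_i(Q)$ for all $i$. So these cubes have total measure at most $2^m\phi(Q)$. Call such a cube $I$ \emph{heavy} if
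\[
\lambda(V(\q)\cap I)\ge\beta\,\lambda(I)\psi(Q)/\phi(Q),
\]
and let $Y(\q)$ be the union of the heavy cubes. Then $\lambda(V(\q)\setminus Y(\q))\le2^m\beta\psi(Q)$. Fix $\beta>0$, independently of $\zeta'$, so small that \eqref{eq:V} remains true with $V(\q)\cap Y(\q)$ in place of $V(\q)$. By \eqref{eq:slab} with $u=r(Q)$,
\[
\lambda(V(\q)\cap Y(\q))/\psi(Q)\ll\lambda(Y(\q))/\phi(Q).
\]
So the sets $Y(\q)$ satisfy \eqref{eq:BC}.

Let $I$ be heavy and let $J\subseteq I$ be a dyadic cube of side $u$. By \eqref{eq:slab} and \eqref{eq:radius},
\[
\frac{\lambda(V(\q)\cap J)}{\lambda(V(\q)\cap I)}\,\lambda(I)\ll u^{mn}\frac{\Pi_Q(r(Q))}{\Pi_Q(u)}\le\zeta'f(u).
\]
The implied constant does not depend on $\zeta'$. So we can fix $\zeta'$ such that all heavy cubes are $(N,\eps,\zeta)$-rich.

By Lemma \ref{lem:BC}, some matrix $A$ lies in infinitely many $Y(\q)$, and hence in arbitrarily small rich cubes. Each heavy cube meets a box of $\mc B_{s-\ell_1}$, which in turn meets $F$. The diameters of these cubes and boxes tend to zero, so $A\in F$.
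\end{proof}

\subsection{Construction of the Cantor set}

We may assume that $U\subseteq\I$. Fix $\zeta>0$, choose $r_0$ so that $r^{mn}\le\zeta f(r)$ for $r\le r_0$, and put $\eps_k:=2^{-k}$. We construct integers $N_1<N_2<\dotsb$, open sets $O_k$, and measures $\mu_k$ of bounded density with the following properties.
\begin{enumerate}
\item[(M1)] $\mu_k(O_k\cap K_{N_{k+1}})>\lambda(U)/2$.
\item[(M2)] $\mu_k(J)\le\zeta f(r_J)$ for every dyadic cube $J$ with $r_J\le r_0$.
\item[(P)] For $k\ge1$, the set $O_{k-1}$ contains $\overline{O_k}$ and the support of $\mu_k$. Among the $\q$ with $N_k\le\Ht\q<N_{k+1}$, each point of $O_k$ lies in some $R(\q)$ and in no $R_{\eps_k}(\q)$.
\end{enumerate}

Start with $O_0:=U$, $\mu_0:=\lambda|_U$ and a large $N_1$. Suppose that $O_{k-1}$, $N_k$ and $\mu_{k-1}$ are given, and let $M$ bound the density of $\mu_{k-1}$. Consider the maximal cubes among the $(N_k,\eps_k,\zeta/M)$-rich cubes with closure in $O_{k-1}$. They are disjoint, and by Proposition \ref{prop:rich} they cover almost all of $O_{k-1}\cap K_{N_k}$. Keep a finite family $\mc E_k$ of them whose $\mu_{k-1}$-mass exceeds $\lambda(U)/2$, and set
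\[
\mu_k:=\sum_{I\in\mc E_k}\frac{\mu_{k-1}(I)}{\lambda(V_I)}\,\lambda|_{V_I}.
\]
If $J$ lies in some $I\in\mc E_k$, then (M2) follows from richness and $\mu_{k-1}(I)\le M\lambda(I)$. Otherwise $J$ contains every cube of $\mc E_k$ that it meets, so $\mu_k(J)\le\mu_{k-1}(J)$.

For $N'>N_k$, consider the open set
\[
O(N'):=\Bigl(\bigcup_{I\in\mc E_k}\operatorname{int}I\ \cap\bigcup_{N_k\le\Ht\q<N'}R(\q)\Bigr)\setminus\bigcup_{N_k\le\Ht\q<N'}\overline{R_{\eps_k}(\q)}.
\]
The measure $\mu_k$ is carried by $G(N_k,\eps_k)$, and all boundaries involved are Lebesgue null. So $\mu_k$-almost every point lies in $O(N')\cap K_{N'}$ for all large $N'$. A large $N_{k+1}$ and $O_k:=O(N_{k+1})$ therefore satisfy (M1) and (P).

By (P), the compact set $E_\infty:=\bigcap_kO_k=\bigcap_k\overline{O_k}$ lies in $E^*(\Psi)\cap U$. Any weak limit point $\mu$ of the $\mu_k$ is supported on $E_\infty$ and has mass at least $\lambda(U)/2$. Let $r\le r_0$ be a power of two. A set of diameter in $[r,2r)$ lies in the interior of a union of $3^{mn}$ dyadic cubes of side $r$. By (M2), its $\mu$-measure is at most $3^{mn}\zeta f(r)$. The mass distribution principle gives
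\[
\mc H^f(E^*(\Psi)\cap U)\ge\frac{\lambda(U)}{2\cdot3^{mn}\zeta}.
\]
Letting $\zeta\to0$ completes the proof of Theorem \ref{thm:meas}.\qed

\section{Hausdorff Dimension of $E^*(\Psi)$}\label{sec:dim}

\noindent
It remains to treat the tuples $\Psi$ not covered by Theorem \ref{thm:meas}.

\begin{proposition}\label{prop:full}
Suppose that \eqref{eq:jarnik} holds and $\sum\psi(Q)=\infty$. Then $\dimH(E^*(\Psi)\cap U)=mn$ for every non-empty open set $U$.
\end{proposition}

\subsection{Construction of the Cantor set}

Since $\sum\kappa(s)=\infty$, infinitely many $s$ satisfy $\kappa(s)\ge s^{-2}$. For each of them, pass to an integer maximizing $\kappa$ on $[s,\infty)$. This gives infinitely many peaks with
\begin{equation}\label{eq:peak}
\kappa(s)\ge s^{-2}.
\end{equation}

Assume that $U\subseteq\I$, and put $\eps_k:=2^{-k}$. By Lemma \ref{lem:most}(1), there is $\delta_1\le\delta_0$ such that $U$ contains $\delta_1$-regular boxes of every large level. Given $\delta_k$, let $\ell_{1,k}$, $\ell_{2,k}$ and $\delta_{k+1}$ be the constants $\ell_1$, $\ell_2$ and $\delta'$ that Proposition \ref{prop:local} attaches to $(\delta_k,\eps_k)$. Let $\ell_{0,k}$ be the constant of Lemma \ref{lem:most}(3) for $\delta_k$. Put $d_k:=\max\{k,T_0(\delta_k)\}$ and $\ell_{2,0}:=0$.

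With all these constants fixed, choose integers $s_1<t_1<s_2<t_2<\dotsb$ such that $t_k+\ell_{1,k}$ is a peak satisfying \eqref{eq:peak} and
\[
s_{k+1}=t_k+\lceil\log^2\kappa(t_k+\ell_{1,k})\rceil.
\]
Then $s_{k+1}-t_k\le1+4\log^2(t_k+\ell_{1,k})$. Taking $s_1,t_1,t_2,\dotsc$ successively large, we can arrange the following.
\begin{enumerate}
\item[(a)] Lemma \ref{lem:most}(3) applies at all levels $t\ge s_k$, with $\delta=\delta_k$ and $\ell=\ell_{0,k}+\ell_{2,k-1}+2d_k$.
\item[(b)] Proposition \ref{prop:local} applies at level $t_k$, with $\delta=\delta_k$, $\eps=\eps_k$ and $\ell=\ell_{0,k}$.
\item[(c)] $s_k\ge2d_k$, $t_k\ge s_k+d_k$, and $\sum_{j\le k}(s_{j+1}-t_j)\le t_k/k$.
\item[(d)] The sequences $t_k-\ell_{1,k}$ and $s_k-\ell_{2,k-1}$ are strictly increasing.
\end{enumerate}

Divide each interval $[s_k,t_k]$ into steps of integer length between $d_k$ and $2d_k$. Let $\mc T$ be the set of all endpoints of these steps. For $t\in\mc T$ we define a collection $\mc E_t$ of boxes of level $t$, which are $\delta_k$-regular when $s_k\le t\le t_k$. Let $\mc E_{s_1}$ consist of one $\delta_1$-regular box in $U$. Given $\mc E_t$, let $t'$ be the next element of $\mc T$.

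\medskip\noindent\textbf{Case 1}: $s_k\le t<t_k$.
In each box of $\mc E_t$ keep all $\delta_k$-regular boxes of level $t'$. By Lemma \ref{lem:step}, they fill at least half of it.

\medskip\noindent\textbf{Case 2}: $t=t_k$ and $t'=s_{k+1}$.
In each box of $\mc E_t$ keep the single $\delta_{k+1}$-regular box given by Proposition \ref{prop:local}(2).

\medskip
Let $E_\infty:=\bigcap_{t\in\mc T}\bigcup_{B\in\mc E_t}B$, and take $A\in E_\infty$. By (a), $A$ avoids $R(\q)$ when
\[
s_k-\ell_{2,k-1}\le\log_2\Ht\q<t_k-\ell_{0,k}.
\]
By (b), it avoids $R_{\eps_k}(\q)$ when
\[
t_k-\ell_{0,k}\le\log_2\Ht\q<s_{k+1}-\ell_{2,k},
\]
and it lies in some $R(\q)$ with $\log_2\Ht\q\ge t_k-\ell_{1,k}$. In view of (d), $E_\infty\subseteq E^*(\Psi)\cap U$.

\subsection{Dimension estimate}

Give the initial box mass one, and share the mass of each box equally among its successors. This defines a probability measure on nested sequences of boxes. Let $\mu$ be its image under the map that sends a sequence to the common point of the closures.

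The ratio of mass to volume grows by a factor at most $2$ in Case 1, and by the factor $2^{(m+n)(s_{k+1}-t_k)}$ in Case 2. Since $d_k\to\infty$, only $o(t)$ steps precede level $t$. Together with (c), this shows that each $B\in\mc E_t$ has mass at most $2^{o(t)}\lambda(B)$.

Let $J$ be a cube of small side $r$. Let $t$ be the first level in $\mc T$ at which boxes have diameter at most $r$. By (c), consecutive elements of $\mc T$ have ratio at most $2$, so $t\ll\log(1/r)$. The boxes of level $t$ whose closures meet $J$ have total volume at most $(3r)^{mn}$. Hence
\[
\mu(J)\le2^{o(t)}(3r)^{mn}=r^{mn-o(1)}\qquad(r\to0).
\]
In particular $\mu$ vanishes on hyperplanes, and so on the boundaries of all boxes. Thus $\mu(E_\infty)=1$, and the mass distribution principle proves Proposition \ref{prop:full}.\qed

\subsection{Conclusion}

If $\sum\psi(Q)<\infty$, then Theorem \ref{thm:dim} follows from Theorem \ref{thm:meas} with $f(r)=r^s$. Otherwise Proposition \ref{prop:full} shows that both measures are infinite for $0<s<mn$ and $U\ne\emptyset$. This proves Theorem \ref{thm:dim}.

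For Corollary \ref{cor}, take $f(r)=r^s$ and write $r=Q^{-v_n-x}$ with $x\ge-v_n$. For $Q>1$ this gives
\[
\log_Q\Phi_f(Q)=\inf_{x\ge-v_n}\Bigl((mn-s)(v_n+x)-\sum_i\min\{\tau w_i,x\}\Bigr).
\]
So $\sum\Phi_f(Q)$ diverges if and only if
\[
mn-s\ge\sup_{x>-v_n}\frac{\sum_i\min\{\tau w_i,x\}-1}{v_n+x}.
\]
The quotient is monotone on each interval cut out by the points $\tau w_k$. It tends to $-\infty$ as $x\to-v_n$ and to $0$ as $x\to\infty$, and it is positive at $\tau w_m$. Its supremum is therefore attained at some $\tau w_k$. Thus the series diverges exactly when $s\le s_0$, and Theorem \ref{thm:meas} gives the corollary.\qed

\end{document}
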